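\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On strong converses for lossy broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite memoryless systems in which one encoder describes a source to several receivers, each subject to its own distortion constraints. The channels may be noisy and may depend on the source, and the receivers may hold side information that the encoder does not see. We prove an exponential strong converse for every such system in which the encoder can signal to each receiver: at distance $\Delta$ from the achievable region, a code of length $n$ meets its constraints with probability $O(e^{-cn\Delta^6})$.

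The proof needs no description of the achievable region. Reverse hypercontractivity supplies each receiver with a weighted list on which good reconstructions are not too rare. A small random sample of the source then lets the receiver select one of them.

This settles the strong converse for the Heegard--Berger problem with arbitrary side information and for source--channel coding over arbitrary broadcast channels. The same method settles it for Gaussian source broadcast with bandwidth mismatch.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A coding theorem describes the rates and distortions that can be attained with probability close to one. A \emph{strong converse} adds that all other rates and distortions can be attained only with probability close to zero. Without it, the theorem leaves open the possibility that much better performance is available to a user who tolerates frequent failures. For a single noisy channel the strong converse is due to Wolfowitz \cite{Wol}.

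In networks the question is harder. Ahlswede, G\'acs and K\"orner \cite{AGK} introduced the blowing-up method and proved strong converses for degraded broadcast channels and for lossless coding with a helper. Lossy problems with side information took much longer. Wyner and Ziv \cite{WZ} found the optimal rate for one decoder with side information in 1976, and the strong converse was proved by Oohama \cite{Ooh} about forty years later. Tyagi and Watanabe \cite{TW} gave a shorter proof by a change of measure, and Zhou and Hero \cite{ZH} treated successive refinement with causal side information. Liu, van Handel and Verd\'u \cite{LHV} showed that reverse hypercontractivity can replace blowing-up and gives sharper estimates.

These proofs compare a code with a single-letter formula for the achievable region. For most problems with two or more receivers no such formula is known. A basic example is the problem of Heegard and Berger \cite{HB}, in which one message is sent to several decoders with different side information. Its optimal rate is known when the side information is degraded, but not in general \cite{TCG}. Another example is the transmission of a source over a broadcast channel, which is unresolved even when source and channel are Gaussian \cite{RFZ,TDS}. To our knowledge, the strong converse has been open for both problems.

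We prove it for both, and for all finite systems with a single encoder that can signal to each receiver. For every code of length $n$,
\begin{equation}\label{eq:intro}
\PP\{\text{all distortion constraints are met}\}\le C e^{-cn\Delta^6},
\end{equation}
where $\Delta$ is the distance from the parameters of the code to the achievable region. In particular, every outer bound proved by a weak converse is automatically an exponential strong converse bound.

The proof turns a code that rarely succeeds into a reliable code with nearly the same parameters. The first step in this direction is classical \cite{AD}: a receiver who tries all small modifications of its observation obtains a list that very likely contains a good output. The difficulty is to find that output. A hash cannot identify it, since many reconstructions are acceptable and the encoder, who sees neither the side information nor the noise, does not know which of them are on the list. We let the encoder reveal the source on a small random set of positions. The receiver uses these as training data and chooses from the list by exponential weighting. This works because the list is subexponential, and so the sample can be sublinear.

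Some earlier strong converses also avoid single-letter formulas. Gu and Effros \cite{GE} treat noiseless networks in which one node has access to all the sources. Kosut and Kliewer \cite{KK} show that strong converses for memoryless networks are equivalent to edge removal properties, which concern the value of a low-rate link connecting all nodes. Recently Beigi and Tomamichel \cite{BT} combined blowing-up lemmata with weak converses to obtain strong converses for capacities of quantum channels. In our setting the randomness that decides success is divided between the encoder and the receivers, and the extra information has to come from the encoder alone.

\subsection{General setup}\label{setup}
Alphabets are finite unless stated otherwise, and $\log$ is the natural logarithm. A \emph{system} with $J$ receivers consists of the following data.
\begin{itemize}
\item A source distribution $P$ on $\cS$, with $P(s)>0$ for all $s$.
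\item A \emph{main kernel} $W(v,y_1,\dots,y_J\mid s,x)$ from $\cS\times\cX$ to $\cV\times\cY_1\times\dots\times\cY_J$. Here $x$ is an input chosen by the encoder, $y_j$ is seen by receiver $j$, and $v$ is seen by nobody.
\item Broadcast channels $W_1,\dots,W_L$, where $L\ge0$. Each has one input and one output per receiver.
\item Distortion functions $d_k:\cS\times\cX\times\cV\times\cZ_{j(k)}\to[0,1]$ for $1\le k\le K$. The $k$-th one concerns receiver $j(k)$, whose reconstruction alphabet is $\cZ_{j(k)}$.
\end{itemize}
When $|\cX|=1$, the main kernel just generates side information. The variable $v$ may be a remote source, and it may also contain the $y_j$. A distortion function that ignores its last argument is a cost.

A \emph{code} of length $n$ and bandwidth $b\in[0,\infty)^L$ works as follows. The encoder sees $S=(S_1,\dots,S_n)\sim P^{\otimes n}$. As a function of $S$ it chooses $X\in\cX^n$ and, for each $l$, an input word for $W_l$ of a fixed length $n_l\le b_ln$. The kernel $W$ acts on the pairs $(S_i,X_i)$ and the channels act on their input letters, all independently. Receiver $j$ collects its outputs in a word $O_j$ and computes $Z_j=g_j(O_j)\in\cZ_j^n$. The code \emph{succeeds at level} $D\in[0,\infty)^K$ if
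\[
\frac1n\sum_{i=1}^n d_k(S_i,X_i,V_i,Z_{j(k),i})\le D_k\qquad\text{for all }k.
\]
Randomization, shared or private, does not increase the best probability of success, since it can be fixed at a favourable value. When we add a number to a vector, we add it to every coordinate.

\begin{definition}
The pair $(b,D)$ is \emph{achievable} if for every $\eta>0$ and all large $n$ some code of length $n$ and bandwidth $b+\eta$ succeeds at level $D+\eta$ with probability at least $1-\eta$. We write $\cA$ for the set of achievable pairs, and
\[
\Delta(b,D)=\min\{\delta\ge0:(b+\delta,D+\delta)\in\cA\}.
\]
\end{definition}

The set $\cA$ is closed, and it is stable under increasing any coordinate. Thus $0\le\Delta\le1$, and $\Delta>0$ exactly outside $\cA$. Defining achievability by expected distortion gives the same set, because distortions are bounded and codes can be concatenated.

The encoder has $L+1$ ordinary channels to receiver $j$. The first $L$ are the $j$-th marginals of $W_1,\dots,W_L$. The last one takes as input a map $\xi:\cS\to\cX$, as in Shannon's treatment of channels with state \cite{Sha}, and has output distribution $\sum_sP(s)W(y_j\mid s,\xi(s))$. Let $\Gamma_j$ be the largest of the capacities of these channels, in bits, and put $\Gamma=\min_j\Gamma_j$. Note that $\Gamma_j=0$ only if the inputs chosen by the encoder have no effect on the distribution of $O_j$ given $S$.

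\subsection{The strong converse}
Our main result is the following.

\begin{theorem}\label{main}
Assume that $\Gamma>0$ and fix $b$. There is $c>0$, depending only on $\Gamma$, $J$, $\sum_lb_l$ and the sizes of the alphabets, such that for all $n$ and $D$, every code of length $n$ and bandwidth $b$ satisfies
\[
\PP\{\text{success at level }D\}\le4K\exp\big(-cn\,\Delta(b,D)^6\big).
\]
\end{theorem}

\begin{remark}
Suppose that in the definition of $\cA$ we ask only for success probability $e^{-o(n)}$, and only for infinitely many $n$. Theorem~\ref{main} then gives $\Delta(b+\eta,D+\eta)=0$ for all $\eta>0$, so the region does not change. In particular it is the same for every permitted error probability in $(0,1)$.
\end{remark}

\subsection{Application 1: Source coding for several decoders}
Let $(S_i,Y_{1,i},\dots,Y_{J,i})$ be i.i.d.\ with an arbitrary joint distribution. An encoder who sees only $S$ sends $L$ messages, the $l$-th consisting of at most $nR_l$ bits. Decoder $j$ sees $Y_j$ and a prescribed nonempty subset of the messages, and must meet its own distortion constraints. This is a system with $|\cX|=1$ and $b_l=R_l$, in which $W_l$ delivers one bit without error to the decoders entitled to message $l$. Since $\Gamma\ge1$, we obtain:

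\begin{corollary}\label{hb}
If $(R,D)$ lies outside the rate--distortion region of this problem, then there are $C,c>0$ such that every code of length $n$ and rates $R$ meets all its distortion constraints with probability at most $Ce^{-cn}$.
\end{corollary}

The case $L=J=1$ recovers the exponential strong converse of \cite{Ooh}. The case $L=1$ is the general Heegard--Berger problem. The corollary also covers successive refinement and multiple descriptions \cite{EC}, with any number of decoders and any side information.

\subsection{Application 2: Sending a source over a broadcast channel}
Now let $|\cX|=1$ and $L=1$, and let $W_1$ be any broadcast channel with positive capacity to each receiver. Theorem~\ref{main} is then the strong converse for lossy source--channel broadcasting with side information, as studied in \cite{NTG}.

There is also a lossless version, which includes the problem of Han and Costa \cite{HC}. Suppose receiver $j$ must recover $(f_j(S_i))_{i\le n}$ exactly, for given functions $f_j$. Let $b^*$ be the infimum of the bandwidths at which this can be done with error probability tending to zero.

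\begin{corollary}\label{lossless}
For $b<b^*$ there are $C,c>0$ such that, under every code of length $n$ and bandwidth $b$, all receivers are correct with probability at most $Ce^{-cn}$.
\end{corollary}

The method is not restricted to finite alphabets. In the \emph{Gaussian broadcast problem}, $S$ is a standard Gaussian vector in $\R^n$. The encoder sends $x(S)\in\R^{n'}$, where $n'\le bn$ and $|x(S)|^2\le En$. Receiver $j$ sees
\[
O_j=\big(\alpha_jS+N_j,\ \sigma_jx(S)+N_j'\big),
\]
where $(N_j,N_j')$ is a standard Gaussian vector independent of $S$, and $\sigma_j\ne0$. Taking $\alpha_j=0$ removes the side information. The code succeeds if $|S-Z_j|^2\le D_jn$ for all $j$. Achievability of $(b,E,D)$ is defined as before, with $\eta$ added to each parameter.

\begin{theorem}\label{gauss}
If $(b,E,D)$ is not achievable in the Gaussian broadcast problem, then there is $c>0$ such that every code of length $n$ with these parameters succeeds with probability at most $4e^{-cn}$.
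\end{theorem}

\subsection{Application 3: Channels with state}
For $L=0$, the source $S$ is the state of the channel $W$, known in advance to the encoder. The receivers may be asked to estimate the state, as in \cite{SCCK}, or a function of the state and the input, as in the vector form of Witsenhausen's control problem \cite{GS}. Theorem~\ref{main} gives the strong converse for the trade-off between input cost and estimation error in the finite versions of these problems, provided that the input affects each receiver's output.

\section{Reverse hypercontractive estimates}

Let $\mu=\mu_1\otimes\dots\otimes\mu_N$ be a product of probability measures on finite sets. For $\tau\in(0,1)$, let $T$ be the Markov operator that resamples each coordinate independently with probability $\tau$:
\[
Tf(o)=\sum_\omega f(\omega)\prod_{i=1}^N\big((1-\tau)\1_{\{\omega_i=o_i\}}+\tau\mu_i(\omega_i)\big).
\]
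Mossel, Oleszkiewicz and Sen \cite[Corollary 1.11]{MOS} proved that $\|Tf\|_q\ge\|f\|_p$ for all positive $f$, whenever $q<p<1$ and $1-\tau\le(1-p)/(1-q)$. Here $\|f\|_0=\exp\E\log f$. It is important for us that this holds for all $\mu_i$, as the measures we use depend on the code. We write $\rho$ for the Hamming distance.

\begin{lemma}\label{list}
Let $O\sim\mu$ and $\mu(A)\ge e^{-\beta}$. Then
\begin{equation}\label{eq:rh}
\E\log\frac1{T\1_A(O)}\le\frac\beta\tau .
\end{equation}
Consequently, the measures $\kappa_o(\{\omega\})=\tau^{\rho(o,\omega)}$ satisfy $\E\log(1/\kappa_O(A))\le\beta/\tau$.
\end{lemma}

\begin{proof}
Restrict to the support of $\mu$, where $T\1_A>0$. Take $q=0$, $p=\tau$ and $f=\1_A+\eta$, and let $\eta\downarrow0$. Since $\|\1_A\|_\tau=\mu(A)^{1/\tau}$, this gives \eqref{eq:rh}. In the formula for $T$, the $i$-th factor is at most $1$ if $\omega_i=o_i$ and at most $\tau$ otherwise. Hence $T\1_A\le\kappa_o(A)$ at every point $o$.
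\end{proof}

\begin{remark}
The measure $\kappa_o$ does not depend on $\mu$, so it is available to a receiver who does not know what was sent. The idea of dominating $T$ in this way is from \cite{LHV}.
\end{remark}

In Gauss space we use Borell's inequality \cite{Bor}. If $\xi$ is a standard Gaussian vector, $0<r<1$ and $U_rf(z)=\E f(rz+\sqrt{1-r^2}\,\xi)$, then $\|U_rf\|_0\ge\|f\|_{1-r^2}$ for bounded $f\ge0$. Let $\gamma_{\theta,v}$ denote the Gaussian measure on $\R^N$ with mean $\theta$ and covariance $v\,\mathrm{Id}$.

\begin{lemma}\label{glist}
Let $\gamma_{\theta',1}(A)\ge e^{-\beta}$, let $O\sim\gamma_{\theta,1}$ and let $0<v\le1$. Then
\[
\E\log\frac1{\gamma_{O,v}(A)}\le\frac2v\big(2\beta+|\theta-\theta'|^2\big)+Nv.
\]
\end{lemma}

\begin{proof}
For $f(z)=\1_A(\theta+\sqrt{1+v}\,z)$ and $r=(1+v)^{-1/2}$ we have $U_rf(z)=\gamma_{\theta+z,v}(A)$. Borell's inequality bounds the left hand side by $\frac{1+v}v\log(1/\nu(A))$, where $\nu=\gamma_{\theta,1+v}$. By the Cauchy--Schwarz inequality and a Gaussian integral,
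\begin{align*}
e^{-2\beta}\le\nu(A)\int\frac{d\gamma_{\theta',1}}{d\nu}\,d\gamma_{\theta',1}
&=\nu(A)\Big(\frac{(1+v)^2}{1+2v}\Big)^{N/2}e^{|\theta-\theta'|^2/(1+2v)}\\
&\le\nu(A)\,e^{Nv^2/2+|\theta-\theta'|^2}.
\end{align*}
It remains to use $(1+v)/v\le2/v$.
\end{proof}

\section{Selection from a weighted list}

Let $\kappa$ be a finite measure on a set $\Omega$ of candidates. Suppose that we are given losses $\ell_{k,i}:\Omega\to[0,1]$, for $1\le k\le K$ and $1\le i\le n$, and levels $D_1,\dots,D_K$. Let $\iota_1,\dots,\iota_m$ be independent and uniform in $\{1,\dots,n\}$. The true and the sampled excess of a candidate $\omega$ are
\[
\Phi(\omega)=\max_k\Big(\frac1n\sum_{i=1}^n\ell_{k,i}(\omega)-D_k\Big),\qquad
\widehat\Phi(\omega)=\max_k\Big(\frac1m\sum_{a=1}^m\ell_{k,\iota_a}(\omega)-D_k\Big).
\]
For $\lambda>0$, the \emph{selected candidate} $\omega^*$ is drawn from the probability measure $\pi$ proportional to $e^{-\lambda\widehat\Phi}\kappa$. To draw it one needs to know the losses only at the sampled positions.

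\begin{lemma}\label{select}
Let $A\subseteq\{\Phi\le0\}$ with $\kappa(A)>0$, and let $\psi:\Omega\to[0,\infty)$ be bounded. Then
\[
\E\big[\lambda\Phi(\omega^*)+\psi(\omega^*)\big]\le\log\int e^\psi\,d\kappa+\log\frac1{\kappa(A)}+\log K+\frac{\lambda^2}{4m}.
\]
\end{lemma}

\begin{proof}
Fix $\omega$ and $k$, and let $\zeta_k$ be the sampled average of $\ell_{k,i}(\omega)$ minus the true average. Hoeffding's lemma \cite{Hoe} gives $\E e^{\pm\lambda\zeta_k}\le e^{\lambda^2/(8m)}$. If $k_0$ attains the maximum in $\Phi(\omega)$, then $\zeta_{k_0}\le\widehat\Phi(\omega)-\Phi(\omega)\le\max_k\zeta_k$. Therefore
\begin{equation}\label{eq:hoeff}
\E e^{\lambda(\Phi-\widehat\Phi)(\omega)}\le e^{\lambda^2/(8m)},\qquad
\lambda\,\E(\widehat\Phi-\Phi)(\omega)\le\log K+\frac{\lambda^2}{8m}.
\end{equation}
Put $\Xi=\int e^{-\lambda\widehat\Phi}d\kappa$. Restrict this integral to $A$ and apply Jensen's inequality. Since $\Phi\le0$ on $A$, the second bound in \eqref{eq:hoeff} yields
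\begin{equation}\label{eq:Xi}
\E\log\Xi\ge\log\kappa(A)-\frac\lambda{\kappa(A)}\int_A\E\widehat\Phi\,d\kappa
\ge\log\kappa(A)-\log K-\frac{\lambda^2}{8m}.
\end{equation}
For each sample, Jensen's inequality also gives
\[
\int(\lambda\Phi+\psi)\,d\pi\le\log\int e^{\lambda\Phi+\psi}\,d\pi
=\log\int e^{\lambda(\Phi-\widehat\Phi)+\psi}\,d\kappa-\log\Xi.
\]
Take expectations and move the expectation inside the first logarithm on the right. The first bound in \eqref{eq:hoeff} and \eqref{eq:Xi} complete the proof.
\end{proof}

\begin{remark}
This is a form of the PAC-Bayesian bound of statistical learning theory; see McAllester \cite{McA} and Catoni \cite{Cat}.
\end{remark}

\section{Codes with hints}

\begin{definition}
A \emph{hinted code} is a randomized code in which the encoder also delivers a binary string, the \emph{hint}, to all receivers without error. The hint is a function of $S$ and of the encoder's randomness. It may have variable length, but it must be self-delimiting given the shared randomness.
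\end{definition}

A short hint can be carried by the system itself at a small price.

\begin{lemma}\label{hint}
Assume that $\Gamma>0$ and $h>0$. Suppose that some hinted code of length $n$ and bandwidth $b$ has expected hint length at most $hn$, and that its $k$-th average distortion has expectation at most $D_k$ for every $k$. Then $(b+\delta,D+\delta)\in\cA$ for $\delta=3Jh/\Gamma$.
\end{lemma}

\begin{proof}
Run $t$ independent copies of the hinted code on consecutive blocks, and let $t\to\infty$. Fix $\eta>0$. By the law of large numbers, with probability tending to one, the hints have total length at most $2thn$ and every distortion, averaged over all blocks, is at most $D_k+\eta/2$.

Pad the concatenated hints to $\lfloor2thn\rfloor$ bits. Send this string to each receiver $j$ in turn, with $\lceil3thn/\Gamma\rceil$ further uses of a channel of capacity $\Gamma_j$ from Section~\ref{setup}. The rate is at most $2\Gamma/3$, so by the channel coding theorem the maximal error probability can be made to tend to zero. If the channel in question comes from the main kernel, we use fresh source positions for it. The source letters there are independent of the hints, so the channel is indeed memoryless. On those positions the receivers output arbitrary letters, at distortion at most $1$ each.

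The number of further uses is at most $\delta tn+J$ in total. Hence, for large $t$, the resulting code has bandwidth $b+\delta+\eta$ and succeeds at level $D+\delta+\eta$ with probability at least $1-\eta$. The lengths so obtained have bounded gaps, and all other large lengths are reached by ignoring boundedly many positions. Finally we fix the randomness.
\end{proof}

\section{From rare success to reliable codes}

The next proposition is the core of the argument. It makes no assumption on $\Gamma$.

\begin{proposition}\label{boost}
Suppose that a code of length $n$ and bandwidth $b$ succeeds at level $D$ with probability $\eps>0$. Put
\[
\beta=\log\frac{4K}\eps,\qquad u=(\beta/n)^{1/6},
\]
and assume that $u<1$. Then there is a hinted code of length $n$ and bandwidth $b$ with expected hint length at most $aun$ and expected average distortions at most $D_k+au$. The constant $a$ depends only on $J$, $\sum_lb_l$ and the sizes of the alphabets.
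\end{proposition}

\begin{proof}
We may assume that the given code is deterministic. Set
\[
\tau=u^3,\qquad\lambda=u^2n,\qquad m=\lceil un\rceil .
\]
Then $\beta/\tau=u^3n$. Also $un\ge\beta>1$, so $m\le2un$.

\smallskip\noindent\emph{Step 1: removing the hidden variable.}
Let $\bar d_k(s,x,y,z)$ be the expectation of $d_k(s,x,V,z)$ under $W(\cdot\mid s,x)$, conditioned on the output of receiver $j(k)$ being $y$. If this output has probability zero, put $\bar d_k=0$.

Given $S$ and $O_{j(k)}$, the words $X$ and $Z_{j(k)}$ are fixed and the $V_i$ are independent. By Hoeffding's inequality, the average of $\bar d_k$ exceeds the average of $d_k$ by more than $u$ with probability at most $e^{-2nu^2}\le e^{-\beta}=\eps/(4K)$. So the event
\[
\mathcal E=\Big\{\frac1n\sum_{i=1}^n\bar d_k(S_i,X_i,Y_{j(k),i},Z_{j(k),i})\le D_k+u\ \text{ for all }k\Big\}
\]
has probability at least $3\eps/4$. Let $G$ be the set of $s\in\cS^n$ with $\PP(\mathcal E\mid S=s)\ge\eps/4$. Then
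\begin{equation}\label{eq:G}
P^{\otimes n}(G)\ge e^{-\beta},\qquad\PP(\mathcal E\mid S=s)\ge e^{-\beta}\quad\text{for }s\in G.
\end{equation}

\smallskip\noindent\emph{Step 2: the encoder moves the source into $G$.}
We start to build the hinted code. All parties share independent random sets $I_1,I_2,\ldots\subseteq\{1,\dots,n\}$, each containing every position independently with probability $\tau$. For $r=1,2,\ldots$ the encoder forms a word $S^{(r)}$ from $S$ by replacing the letters in $I_r$ with fresh samples from $P$. Let $M$ be the first $r$ with $S^{(r)}\in G$, and put $I=I_M$ and $S'=S^{(M)}$.

Given $S$, the index $M$ is geometric with parameter $p(S)=T\1_G(S)>0$. Moreover, $(I,S')$ is distributed as $(I_1,S^{(1)})$ conditioned on $S^{(1)}\in G$. Thus
\[
\E[M\mid S]=\frac1{p(S)},\qquad\E\big[e^{|I|}\bigm|S\big]\le\frac{(1+(e-1)\tau)^n}{p(S)}.
\]
Jensen's inequality, \eqref{eq:rh} and \eqref{eq:G} now give
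\begin{equation}\label{eq:MI}
\E\log M\le u^3n,\qquad\E|I|\le(e-1)\tau n+u^3n=eu^3n.
\end{equation}

The encoder sends all the inputs that the given code assigns to $S'$. From now on $X$ denotes its input to the main kernel. For each $i\in I$ it also simulates outputs $(Y'_{1,i},\dots,Y'_{J,i})$ of $W(\cdot\mid S'_i,X_i)$. The first part of the hint consists of $M$ and these simulated outputs.

Receiver $j$ learns $I$ from $M$. It replaces $Y_{j,i}$ by $Y'_{j,i}$ for $i\in I$, and calls the resulting word $O'_j$. Since $S$ and $S'$ agree outside $I$, the conditional law of $O'_j$ given $(S,S',I)$ is the law of $O_j$ in the given code when the source equals $S'$. This is a product measure, which we denote by $\mu_{j,S'}$.

\smallskip\noindent\emph{Step 3: the receivers select.}
The parties also share independent uniform positions $\iota_1,\dots,\iota_m$. The second part of the hint lists the pairs $(S'_i,X_i)$ at these positions.

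Fix a receiver $j$ that has at least one constraint. Its candidates are all words $\omega$ of the same format as $O_j$. Write $\omega_i$ for the letter of $\omega$ that corresponds to the $i$-th output of the main kernel. For the constraints $k$ with $j(k)=j$, take the levels $D_k+u$ and the losses
\[
\ell_{k,i}(\omega)=\bar d_k\big(S'_i,X_i,\omega_i,g_j(\omega)_i\big).
\]
The hint determines these losses at the sampled positions. Hence the receiver can draw the selected candidate $\omega^*$ for the measure $\kappa=\kappa_{O'_j}$ of Lemma~\ref{list}. Its reconstruction is $Z_j=g_j(\omega^*)$.

\smallskip\noindent\emph{Step 4: the distortion.}
The set $A=\{\Phi\le0\}$ depends only on $S'$, and $\mu_{j,S'}(A)\ge e^{-\beta}$ by \eqref{eq:G}. Applying Lemma~\ref{list} conditionally on $(S,S',I)$, we get
\[
\E\log\frac1{\kappa(A)}\le u^3n.
\]
Let $q$ be the largest size of an output alphabet and let $B=1+\sum_lb_l$. Candidates have length at most $Bn$, so the function $\psi(\omega)=\rho(O'_j,\omega)$ satisfies
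\[
\int e^\psi\,d\kappa\le(1+eq\tau)^{Bn}\le\exp(eqBu^3n).
\]
The sampled positions are independent of $(S',O'_j)$, so Lemma~\ref{select} applies conditionally on this pair. As $\log K\le\beta\le u^3n$ and $\lambda^2/(4m)\le u^3n$, we obtain
\[
\E\big[\lambda\Phi(\omega^*)+\psi(\omega^*)\big]\le(eqB+3)u^3n.
\]
Dividing by $\lambda=u^2n\le n$ gives
\begin{equation}\label{eq:excess}
\E\big[\Phi(\omega^*)+\psi(\omega^*)/n\big]\le(eqB+3)u.
\end{equation}

We have $\bar d_k(S_i,X_i,Y_{j,i},Z_{j,i})=\ell_{k,i}(\omega^*)$ unless $i\in I$ or $\omega^*$ differs from $O'_j$ in the $i$-th main output. Therefore
\[
\frac1n\sum_{i=1}^n\bar d_k(S_i,X_i,Y_{j,i},Z_{j,i})\le D_k+u+\Phi(\omega^*)+\frac{\psi(\omega^*)+|I|}n .
\]
By \eqref{eq:MI} and \eqref{eq:excess}, the expectation of the right hand side is at most $D_k+(eqB+7)u$. Now condition on $S$, on $O_j$ and on all the randomness used by the parties. Then $X$ and $Z_j$ are fixed, and $V_i$ has the conditional law used to define $\bar d_k$. So the averages of $d_k$ and $\bar d_k$ have the same expectation.

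\smallskip\noindent\emph{Step 5: the length of the hint.}
We write $M$ in Elias' prefix code \cite{Eli}, using at most $2\log_2M+1$ bits. Given $M$ and the shared randomness, the remainder of the hint has the known length
\[
|I|\,\big\lceil\log_2|\cY_1\times\dots\times\cY_J|\big\rceil+m\,\big\lceil\log_2|\cS\times\cX|\big\rceil .
\]
By \eqref{eq:MI} and the bounds $1<un$ and $m\le2un$, the expected total length is at most $aun$ for a suitable $a$.
\end{proof}

\begin{remark}
Describing a sample by the index of its first acceptance in a shared sequence, as in Step 2, is a standard device in channel simulation \cite{HJMR}.
\end{remark}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps>0$ be the probability of success, and let $\beta$ and $u$ be as in Proposition~\ref{boost}. If $u<1$, that proposition and Lemma~\ref{hint} show that $\Delta(b,D)\le a'u$, where $a'=1+a+3Ja/\Gamma$. If $u\ge1$, the same bound holds because $\Delta\le1$. Hence $\beta=nu^6\ge n(\Delta(b,D)/a')^6$. Since $\eps=4Ke^{-\beta}$, the theorem follows with $c=(a')^{-6}$.
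\end{proof}

\section{Lossless and Gaussian broadcasting}

\begin{proof}[Proof of Corollary~\ref{lossless}]
Give receiver $j$ the distortion function $\1_{\{z\ne f_j(s)\}}$. Exact recovery is success at level $0$. By Theorem~\ref{main}, it suffices to show that $(b,0)\in\cA$ implies $b\ge b^*$.

Fix $0<\eta<1/2$. For large $n$, take a code of bandwidth $b+\eta$ that succeeds at level $\eta$ with probability at least $1-\eta$. A Hamming ball of radius $\eta n$ in $\cZ_j^n$ has at most $2^{w(\eta)n}$ elements, where $w(\eta)\to0$ as $\eta\to0$. Using further channel uses, the encoder sends receiver $j$ a shared random hash of $(f_j(S_i))_{i\le n}$ consisting of $\lceil(w(\eta)+\eta)n\rceil$ bits. The receiver looks for a word with that hash in the ball around its reconstruction. The expected number of incorrect matches is at most $2^{-\eta n}$.

The total error probability is thus at most $\eta+o(1)$, at bandwidth $b+\eta+O(w(\eta)+\eta)$. Letting $\eta$ tend to zero slowly with $n$ gives $b\ge b^*$.
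\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Consider a deterministic code with success probability $\eps>0$, and put $\beta=\log(4/\eps)$ and $u=(\beta/n)^{1/6}$. We will show that for $u<1$ the point $(b,E,D)+\delta(u)$ is achievable, where $\delta(u)\to0$ as $u\to0$ and the function $\delta$ depends neither on $n$ nor on the code. As the achievable region is closed, this forces $u\ge u_0$ for some $u_0>0$. Then $\eps\le4e^{-u_0^6n}$, as required. The constants implicit below depend only on the parameters of the problem.

Let $G$ be the set of source words given which the code succeeds with probability at least $\eps/2$. Its Gaussian measure is at least $\eps/2\ge e^{-\beta}$. Talagrand's inequality \cite{Tal} states that a probability measure with relative entropy $H$ with respect to $\gamma_{0,1}$ can be coupled to $\gamma_{0,1}$ at expected squared distance at most $2H$. Applied to the Gaussian measure conditioned on $G$, it lets the encoder draw from $S$ a random word $S'\in G$ with
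\begin{equation}\label{eq:T2}
\E|S-S'|^2\le2\beta .
\end{equation}
The encoder sends $x(S')$, which satisfies the energy constraint.

Given $(S,S')$, the observation $O_j$ has law $\gamma_{\theta,1}$ in dimension $N\le(1+b)n$, with $\theta=(\alpha_jS,\sigma_jx(S'))$. Put $\theta'=(\alpha_jS',\sigma_jx(S'))$ and
\[
A=\{\omega\in\R^N:|S'-g_j(\omega)|^2\le D_jn\}.
\]
Since $S'\in G$, we have $\gamma_{\theta',1}(A)\ge e^{-\beta}$. Let $\kappa=\gamma_{O_j,v}$ with $v=u^3$. Lemma~\ref{glist} and \eqref{eq:T2} give
\begin{equation}\label{eq:gA}
\E\log\frac1{\kappa(A)}=O(u^3n).
\end{equation}

To make the losses bounded, put $r=u^{-1/4}$ and let $[\,\cdot\,]$ denote coordinatewise projection onto $[-r,r]$. Round $[S'_i]$ to a point $Q_i$ of a fixed grid of $\lceil r^2\rceil+1$ points in $[-r,r]$, so that $|Q_i-[S'_i]|\le1/r$. The hint lists the $Q_i$ at $m=\lceil un\rceil$ shared uniform positions. Its length is $O(un\log(2/u))$.

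Receiver $j$ applies the selection rule with $K=1$ and $\lambda=u^2n$, with losses and level
\[
\ell_i(\omega)=\frac{(Q_i-[g_j(\omega)_i])^2}{4r^2},\qquad\frac{(\sqrt{D_j}+1/r)^2}{4r^2},
\]
and outputs $Z_j=[g_j(\omega^*)]$. Projection is a contraction, so $A\subseteq\{\Phi\le0\}$. Lemma~\ref{select} with $\psi=0$ and \eqref{eq:gA} give $\E\Phi(\omega^*)\le O(u)$. Since $r^2u=\sqrt u$, this means that
\[
\tfrac1n\E|Q-Z_j|^2\le(\sqrt{D_j}+1/r)^2+O(\sqrt u).
\]
Write $\|\xi\|=(\E|\xi|^2/n)^{1/2}$. By the triangle inequality and \eqref{eq:T2},
\[
\|S-Z_j\|\le\|S-[S]\|+\sqrt2\,u^3+1/r+\|Q-Z_j\| .
\]
The first term does not depend on $n$ and tends to zero as $r\to\infty$. So the expected distortion is at most $D_j+o(1)$ as $u\to0$.

It remains to remove the hint, which we do as in Lemma~\ref{hint}. The distortions of the blocks are i.i.d.\ and integrable, so the law of large numbers applies. The hints are sent over further channel uses at unit power, where the capacity to receiver $j$ is $\frac12\log_2(1+\sigma_j^2)>0$. This adds $O(u\log(2/u))$ to $b$ and to $E$, which completes the proof.
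\end{proof}

\section{Remarks and open problems}

Theorem~\ref{main} shows that a code of length $n$ with a fixed positive probability of success lies within $O(n^{-1/6})$ of the achievable region. It gives no formula for that region, and it leaves several questions open.

\begin{enumerate}
\item[(I)] Can $\Delta^6$ be replaced by $\Delta^2$? No smaller power is possible. Indeed, for a uniform bit $S_i$ and the cost $d(s,x,v,z)=s$, the level $D=\frac12-\Delta$ is met with probability $\exp(-(2+o(1))\Delta^2n)$ as $n\to\infty$ and then $\Delta\to0$. Our loss comes from the selection step. The list has logarithmic size of order $\sqrt{\beta n}$, and selecting from it with accuracy $u$ takes $u^{-2}$ times as many samples.

\item[(II)] Does the theorem hold for a constraint that involves the reconstructions of two different receivers? The receivers would then have to coordinate their selections, and a sample of the source does not tell either of them what the other has observed.

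\item[(III)] Does the strong converse hold for lossy coding with two separate encoders? Step 2 in the proof of Proposition~\ref{boost} requires one party to decide whether the whole source word belongs to $G$, and neither encoder can do this.

\item[(IV)] Is the assumption $\Gamma>0$ needed? It is used only in Lemma~\ref{hint}. It can always be met by adding a noiseless link of bandwidth zero to all receivers, so the question is whether such a link can enlarge $\cA$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede and G. Dueck, \emph{Every bad code has a good subcode: a local converse to the coding theorem}, Z. Wahrsch. Verw. Gebiete \textbf{34} (1976), 179--182.

\bibitem{AGK} R. Ahlswede, P. G\'acs and J. K\"orner, \emph{Bounds on conditional probabilities with applications in multi-user communication}, Z. Wahrsch. Verw. Gebiete \textbf{34} (1976), 157--177.

\bibitem{BT} S. Beigi and M. Tomamichel, \emph{Strong converses for quantum channel capacities from blowing-up lemmata}, arXiv:2609.11771 (2026).

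\bibitem{Bor} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem{Cat} O. Catoni, \emph{PAC-Bayesian supervised classification: the thermodynamics of statistical learning}, IMS Lecture Notes Monogr. Ser. 56, 2007.

\bibitem{EC} A. El Gamal and T. M. Cover, \emph{Achievable rates for multiple descriptions}, IEEE Trans. Inform. Theory \textbf{28} (1982), 851--857.

\bibitem{Eli} P. Elias, \emph{Universal codeword sets and representations of the integers}, IEEE Trans. Inform. Theory \textbf{21} (1975), 194--203.

\bibitem{GS} P. Grover and A. Sahai, \emph{Witsenhausen's counterexample as assisted interference suppression}, Int. J. Syst. Control Commun. \textbf{2} (2010), 197--237.

\bibitem{GE} W. Gu and M. Effros, \emph{A strong converse in source coding for super-source networks}, Proc. IEEE Int. Symp. Inform. Theory, 2011.

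\bibitem{HC} T. S. Han and M. H. M. Costa, \emph{Broadcast channels with arbitrarily correlated sources}, IEEE Trans. Inform. Theory \textbf{33} (1987), 641--650.

\bibitem{HJMR} P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, \emph{The communication complexity of correlation}, IEEE Trans. Inform. Theory \textbf{56} (2010), 438--449.

\bibitem{HB} C. Heegard and T. Berger, \emph{Rate distortion when side information may be absent}, IEEE Trans. Inform. Theory \textbf{31} (1985), 727--734.

\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KK} O. Kosut and J. Kliewer, \emph{Strong converses are just edge removal properties}, IEEE Trans. Inform. Theory \textbf{65} (2019), 3315--3337.

\bibitem{LHV} J. Liu, R. van Handel and S. Verd\'u, \emph{Second-order converses via reverse hypercontractivity}, Math. Stat. Learn. \textbf{2} (2019), 103--163.

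\bibitem{McA} D. McAllester, \emph{PAC-Bayesian model averaging}, Proc. 12th Conf. on Computational Learning Theory, 1999, 164--170.

\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen, \emph{On reverse hypercontractivity}, Geom. Funct. Anal. \textbf{23} (2013), 1062--1097.

\bibitem{NTG} J. Nayak, E. Tuncel and D. G\"und\"uz, \emph{Wyner--Ziv coding over broadcast channels: digital schemes}, IEEE Trans. Inform. Theory \textbf{56} (2010), 1782--1799.

\bibitem{Ooh} Y. Oohama, \emph{Exponential strong converse for source coding with side information at the decoder}, Entropy \textbf{20} (2018), 352.

\bibitem{RFZ} Z. Reznic, M. Feder and R. Zamir, \emph{Distortion bounds for broadcasting with bandwidth expansion}, IEEE Trans. Inform. Theory \textbf{52} (2006), 3778--3788.

\bibitem{Sha} C. E. Shannon, \emph{Channels with side information at the transmitter}, IBM J. Res. Develop. \textbf{2} (1958), 289--293.

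\bibitem{SCCK} A. Sutivong, M. Chiang, T. M. Cover and Y.-H. Kim, \emph{Channel capacity and state estimation for state-dependent Gaussian channels}, IEEE Trans. Inform. Theory \textbf{51} (2005), 1486--1495.

\bibitem{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{TDS} C. Tian, S. Diggavi and S. Shamai, \emph{Approximate characterizations for the Gaussian source broadcast distortion region}, IEEE Trans. Inform. Theory \textbf{57} (2011), 124--136.

\bibitem{TCG} R. Timo, T. Chan and A. Grant, \emph{Rate distortion with side-information at many decoders}, IEEE Trans. Inform. Theory \textbf{57} (2011), 5240--5257.

\bibitem{TW} H. Tyagi and S. Watanabe, \emph{Strong converse using change of measure arguments}, IEEE Trans. Inform. Theory \textbf{66} (2020), 689--703.

\bibitem{Wol} J. Wolfowitz, \emph{The coding of messages subject to chance errors}, Illinois J. Math. \textbf{1} (1957), 591--606.

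\bibitem{WZ} A. D. Wyner and J. Ziv, \emph{The rate-distortion function for source coding with side information at the decoder}, IEEE Trans. Inform. Theory \textbf{22} (1976), 1--10.

\bibitem{ZH} L. Zhou and A. Hero, \emph{Exponential strong converse for successive refinement with causal decoder side information}, Entropy \textbf{21} (2019), 410.

\end{thebibliography}

\end{document}
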